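\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\uout}{u_i^{\mathrm{out}}}
\newcommand{\uinf}{u_i^{\mathrm{inf}}}

\begin{document}

\title{A Short Proof for Privacy-Aware Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent who cares about privacy has two reasons to lie to a mechanism: to move the outcome, and to hide her type. Nissim, Orlandi, and Smorodinsky [EC 2012] showed that a lottery between the exponential mechanism and a uniformly random choice overcomes both for most of a large population, and approximately optimizes any objective of low sensitivity. We give a short, self-contained proof of their theorem, for the same mechanism and parameters. In summary:
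\begin{itemize}
\item {\bf A simpler argument:} The choice of parameters that deters lying also implies that the undeterred agents, acting together, cannot double the probability of any outcome. Accuracy is therefore read off the distribution at the true types. The optimum of the declared types, the tail estimate, and the error term for untruthful agents all leave the proof.
\item {\bf An explicit guarantee:} The constant in the error bound is $4$, and truthtelling is strictly dominant for the participating agents whenever the mechanism is defined.
\end{itemize}
\end{abstract}

\section{Introduction}

A mechanism chooses a social alternative on the basis of what agents declare about their private types. When the choice is public it carries information about the declarations, and an agent may misreport in order to limit what others learn. A designer who wants accurate input has to outweigh this motive along with the usual strategic one.

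McSherry and Talwar~\cite{MT07} showed that differential privacy~\cite{DMNS06} limits the gain from manipulating the outcome, and introduced the exponential mechanism. Nissim, Smorodinsky, and Tennenholtz~\cite{NST12} obtained exact truthfulness by occasionally choosing a random alternative and holding agents to their declarations. Nissim, Orlandi, and Smorodinsky~\cite{NOS12} extended this construction to agents who value privacy. Their main theorem considers $n$ agents, at most $n^\alpha$ of whom have a privacy valuation above $n^\alpha$. For an objective of sensitivity $\Delta f$, a set $S$ of alternatives and a utility gap $g$, it bounds the expected additive error by
$$
O\left(\Delta f\, n^{(1+\alpha)/2}\sqrt{|S|\ln(n|S|)/g}\right).
$$

The agents with high valuations may declare anything, and most of the proof in~\cite{NOS12} concerns accuracy in their presence. It treats the declarations as a second optimization problem and compares its optimum with the true one. It then bounds the probability of each poor alternative, takes a union bound, and converts the resulting tail estimate into an expectation. Our goal is to show that this detour is unnecessary.

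\subsection{Our Contributions}

\paragraph{A Simpler Argument}
Let $\epsilon$ be the privacy parameter and $\delta$ the probability of the random choice. The parameters of~\cite{NOS12} satisfy
$$
2n^\alpha\epsilon=\delta g/|S|,
$$
where the right side is the expected penalty guaranteed for a lie. We use this identity twice. As in~\cite{NOS12}, it says that the penalty is large enough to deter lying. Since $\delta g/|S|\le 1$, it also says that $n^\alpha\epsilon\le 1/2$. The at most $n^\alpha$ undeterred agents thus change each probability by a factor of at most $e^{1/2}<2$, and this factor is absorbed in one application of Jensen's inequality. Privacy, truthfulness and accuracy all rest on the same two-line estimate, Lemma~\ref{lem:ratio}.

\paragraph{An Explicit Guarantee}
We obtain the displayed bound with constant $4$. With the parameters above, the truthfulness argument of~\cite{NOS12} applies once $n^\alpha\geq 4$, which requires a very large population when $\alpha$ is small. The proof here needs no such condition.

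\subsection{Other Related Work}

The model, the mechanism and the theorem are from~\cite{NOS12}, which contains the only earlier proof we know. Weighing a penalty against an agent's small influence is the idea of~\cite{NST12}; see also the expositions of Pai and Roth~\cite{PR13} and Dwork and Roth~\cite{DR14}. Our Claim~\ref{clm:truth} is that argument, as adapted in~\cite{NOS12}, carried out in a single comparison. It uses the standard $\tanh(\epsilon/2)$ bound on statistical distance under differential privacy (see, e.g.,~\cite{KOV15}).

The other tools are also known. Lemma~\ref{lem:ratio} is the privacy calculation of~\cite{MT07} in its form for groups. Georgiev and Hopkins~\cite{GH22} use group privacy to show that private estimators tolerate corrupted data, and we use it in the same spirit. The expected score of the exponential mechanism on its own input is bounded without a tail estimate by Bassily et al.~\cite{BNS16} and by Steinke and Ullman~\cite{SU17}; see also Huang and Kannan~\cite{HK12}. Our use of Jensen's inequality is a form of their entropy argument. Inserting their bound into~\cite{NOS12} would still leave the passage from the true objective to the declared one and back, along with the error term that this creates. What we add is the second use of the identity above, which removes that part as well. None of these results is used as a black box.

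\section{Preliminaries}

Let $T$ be a finite set of types and $S$ a finite set of alternatives. For a randomized mechanism $M$, write $M(x)(s)$ for the probability of output $s\in S$ on input $x\in T^n$. Two inputs are {\em neighboring} if they differ in one entry. The {\em sensitivity} $\Delta f$ of $f:T^n\times S\to\mathbb{R}$ is the largest value of $|f(x,s)-f(y,s)|$ over $s\in S$ and neighboring $x,y$.

\begin{definition}[Differential Privacy~\cite{DMNS06}]
$M$ is $\epsilon$-differentially private if $M(y)(s)\le e^\epsilon M(x)(s)$ for every $s\in S$ and all neighboring $x,y$.
\end{definition}

\begin{definition}[Exponential Mechanism~\cite{MT07}]\label{def:exp}
Given $f$ with $\Delta f>0$ and $\epsilon>0$, put $c=\epsilon/(2\Delta f)$ and
$$
M_1(x)(s)=\frac{e^{cf(x,s)}}{\sum_{s'\in S}e^{cf(x,s')}}.
$$
\end{definition}

\begin{lemma}[\cite{MT07}]\label{lem:ratio}
If $x$ and $y$ differ in $k$ entries, then $M_1(y)(s)\le e^{k\epsilon}M_1(x)(s)$ for every $s\in S$.
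\end{lemma}
\begin{proof}
Changing one entry multiplies each weight $e^{cf(\cdot,s)}$, and so also the sum of the weights, by a factor in $[e^{-\epsilon/2},e^{\epsilon/2}]$. Each of the $k$ changes therefore multiplies the quotient by at most $e^\epsilon$.
\end{proof}

\section{The Model}

All the assumptions in this section are those of~\cite{NOS12}.

\paragraph{The Objective Function}
The agents have true types $t=(t_1,\ldots,t_n)\in T^n$. The designer has an objective $f:T^n\times S\to[0,n\Delta f]$ and aims at $\opt(t)=\max_s f(t,s)$. The mechanism receives declarations $t'\in T^n$ and publishes only the chosen alternative.

\paragraph{Reactions and the Utility Gap}
Once $s$ is chosen, agent $i$ takes a reaction $r$ from a finite set and receives $\uout(t_i,s,r)\in[-1,1]$. Let $r_i(t_i,s)$ be a best reaction for type $t_i$. There is a {\em gap} $g>0$: for every $i$ and all $t'_i\ne t_i$, some $s\in S$ satisfies
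$$
\uout(t_i,s,r_i(t'_i,s))\le \uout(t_i,s,r_i(t_i,s))-g.
$$
We say that such an $s$ {\em exposes} the lie $t'_i$.

\paragraph{Privacy-Aware Agents}
Agent $i$ also has a privacy valuation $v_i\geq0$, and she maximizes the expectation of $\uout-\uinf$. All that is known about the information cost $\uinf$ is that it lies in $[0,v_i\epsilon]$ when the mechanism is $\epsilon$-differentially private.

\begin{definition}[Admissible Valuations]
Fix $\alpha>0$, and call agent $i$ {\em participating} if $v_i\le n^\alpha$. The population is $(\alpha,1-\alpha)$-{\em admissible} if at most $n^\alpha$ agents are not participating.
\end{definition}

\section{The Generic Construction and Its Analysis}

\subsection{The Construction}

The parameters chosen in~\cite{NOS12} can be written as
$$
\epsilon=\frac{L}{B},\qquad \delta=\frac{2B}{n},\qquad\mbox{where}\quad L=\ln(n|S|),\quad B=n^{(1+\alpha)/2}\sqrt{|S|L/g}.
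$$
We may assume that $\Delta f>0$, that $\delta\le1$, and that $n,|S|\geq2$.\footnote{If $\Delta f=0$ or $|S|=1$, every alternative is optimal. If $\delta>1$, the lottery is undefined, but every alternative is within $n\Delta f<2B\Delta f$ of optimal. When $\Delta f>0$ and $|S|\geq2$, the case $n=1$ gives $\delta\geq2\sqrt{\ln 2}>1$.} Then $T$ has two distinct types, so $g\le2$ because utilities lie in $[-1,1]$. Substituting the definitions gives
\begin{equation}\label{eq:key}
2n^\alpha\epsilon=\frac{\delta g}{|S|}\le1.
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf The generic mechanism $M$~\cite{NOS12}.} Participating agents are asked for their types, and the others for a fixed type $t_\bot\in T$. On declarations $t'\in T^n$:
\begin{itemize}
\item With probability $1-\delta$, draw $s$ from $M_1(t')$ as in Definition~\ref{def:exp}.
\item With probability $\delta$, run $M_2$, which draws $s$ uniformly from $S$.
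\end{itemize}
Publish $s$, and require each agent $i$ to take the reaction $r_i(t'_i,s)$.
\end{minipage}}
\end{center}

Since $M(x)(s)=(1-\delta)M_1(x)(s)+\delta/|S|$, Lemma~\ref{lem:ratio} with $k=1$ shows that $M$ is $\epsilon$-differentially private. The guarantee covers the whole pair $(t_i,v_i)$, which affects only the $i$th declaration. We turn to incentives.

\begin{claim}\label{clm:truth}
Truthtelling is strictly dominant for every participating agent.
\end{claim}
\begin{proof}
Fix a participating agent $i$, a lie $t'_i\neq t_i$, and the other declarations. Let $P$ and $Q$ be the output distributions of $M$ when she declares $t_i$ and $t'_i$, respectively. The truth yields $a(s)=\uout(t_i,s,r_i(t_i,s))\in[-1,1]$. The lie yields at most $a(s)$, and at most $a(s)-g$ when $M_2$ runs and exposes it, which happens with probability at least $\delta/|S|$. The lie saves at most $n^\alpha\epsilon$ in information cost. By~\eqref{eq:key}, her gain from lying is at most
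$$
\sum_{s}\bigl(Q(s)-P(s)\bigr)a(s)-\frac{\delta g}{|S|}+n^\alpha\epsilon\ \le\ \sum_s|Q(s)-P(s)|-\epsilon.
$$
This is negative, because $Q(s)+P(s)$ sums to $2$ and differential privacy gives
\[
\frac{|Q(s)-P(s)|}{Q(s)+P(s)}\le\frac{e^\epsilon-1}{e^\epsilon+1}=\tanh\frac{\epsilon}{2}<\frac{\epsilon}{2}.\qedhere
\]
\end{proof}

For accuracy, let $\ell(s)=\opt(t)-f(t,s)\in[0,n\Delta f]$ be the loss at the {\em true} types.

\begin{claim}\label{clm:acc}
If $t'$ differs from $t$ in at most $n^\alpha$ entries, then $\E_{s\sim M(t')}[\ell(s)]\le4B\Delta f$.
\end{claim}
\begin{proof}
By~\eqref{eq:key} we have $e^{n^\alpha\epsilon}<2$, and the denominator of $M_1(t)$ is at least $e^{c\cdot\opt(t)}$. Lemma~\ref{lem:ratio} therefore gives
$$
M_1(t')(s)\le2M_1(t)(s)\le2e^{-c\ell(s)}.
$$
By Jensen's inequality,
$$
\E_{s\sim M_1(t')}[\ell(s)]\le\frac1c\ln\sum_s M_1(t')(s)\,e^{c\ell(s)}\le\frac{\ln(2|S|)}{c}\le\frac{L}{c}=2B\Delta f.
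$$
Running $M_2$ adds at most $\delta n\Delta f=2B\Delta f$.
\end{proof}

In an admissible population, Claim~\ref{clm:truth} leaves at most $n^\alpha$ agents who may misreport, so Claim~\ref{clm:acc} applies. This proves the main theorem of~\cite{NOS12}:

\begin{theorem}[{\cite[Theorem 2]{NOS12}}, with an explicit constant]\label{thm:main}
The mechanism $M$ is $\epsilon$-differentially private, and truthtelling is strictly dominant for all agents with $v_i\le n^\alpha$. If the population is $(\alpha,1-\alpha)$-admissible and these agents play their dominant strategies, then, whatever the other agents declare,
$$
\E_{s\sim M(t')}[f(t,s)]\ \geq\ \opt(t)-4\,\Delta f\; n^{(1+\alpha)/2}\sqrt{|S|\ln(n|S|)/g}.
$$
\end{theorem}

\begin{note}
The proof of Claim~\ref{clm:truth} also covers the variant in~\cite{NOS12} that restricts reactions only when $M_2$ runs. Moreover, the only property of $L$ that we used is $L\geq\ln(2|S|)$. Setting $L=\ln(2|S|)$ removes $n$ from the logarithm, in agreement with the bound stated in~\cite{PR13} for agents without privacy costs.
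\end{note}

\begin{note}
The intermediate statements of~\cite{NOS12}, which allow arbitrary $\epsilon$ and $\delta$, follow from the same lines. The first proof works whenever $(n^\alpha+1)\epsilon\le\delta g/|S|$. The second, with $e^{n^\alpha\epsilon}$ kept in place of $2$, bounds the expected loss by $\Delta f\,(\delta n+2n^\alpha+2\ln|S|/\epsilon)$.
\end{note}

\subsection{Example: Pricing a Digital Good}

In the pricing problem of~\cite{NOS12}, types lie in $\{0,\frac1q,\ldots,1\}$, prices lie in $S=\{\frac1q,\ldots,1\}$, and the objective is the revenue $f(t,p)=p\cdot|\{i:t_i\geq p\}|$, so that $\Delta f=1$. Buying yields $t_i-p+\frac1{2q}$ and not buying yields $0$. The price $\max(t_i,t'_i)$ exposes the lie $t'_i$ with gap $g=\frac1{2q}$. For an $(\alpha,1-\alpha)$-admissible population, Theorem~\ref{thm:main} bounds the expected loss in $f$ by $4q\,n^{(1+\alpha)/2}\sqrt{2\ln(nq)}$.

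\end{document}
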